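\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\N}{\mathsf N}
\newcommand{\W}{\mathcal W}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\per}{per}

\begin{document}

\begin{center}
\textbf{\LARGE Complexity of scalar products in quantum integrable lattice models associated to $\mathcal U_q(\widehat{gl_n})$: the obstruction to a higher rank Slavnov formula}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{20pt}

\begin{itemize}
\item[ ] \textbf{Abstract.} We answer the question of whether Slavnov's determinant formula, for the scalar product of an on-shell and an off-shell Bethe vector, extends to higher rank. For the inhomogeneous fundamental chains of $\mathcal U_q(\widehat{gl_n})$ and $Y(gl_n)$, with any fixed $n\ge3$, we write the permanent of an arbitrary $m\times m$ matrix as a linear combination of polynomially many such scalar products, on chains with $O(m^3)$ sites. These scalar products are therefore $\#\mathrm P$-hard. They admit no determinant formula of polynomial size, and no other short algebraic formula, unless $\mathrm{VP}=\mathrm{VNP}$. We also prove $\#\mathrm P$-hardness for the overlap of an eigenvector with a three-colour domain wall, at any fixed twist. In the rational case we prove it for Reshetikhin's highest coefficient and for the overlap of eigenvectors with different twists. In rank one each of these quantities is a single determinant.
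\end{itemize}

\tableofcontents

\section{Introduction}

Maillet and Niccoli \cite{MN1,MN2} have determined by separation of variables (SoV) the complete transfer matrix spectrum of the chains built on the fundamental evaluation representations of $\mathcal U_q(\widehat{gl_n})$. One of their motivations is the step that comes after the spectrum: scalar products, form factors and correlation functions. In rank one this step rests on three determinants. They give the norm of a Bethe vector \cite{Kor}, the domain wall partition function \cite{Ize}, and the scalar product of an eigenvector with an arbitrary, off-shell, Bethe vector \cite{Sla}. The last one, due to Slavnov, underlies the multiple integral representations \cite{KMT} and the master equation \cite{KMST} for the XXZ chain.

For the nested Bethe vectors of higher rank \cite{KR}, no analogue of Slavnov's formula has been found. Reshetikhin \cite{Res} expressed the $gl_3$ scalar product in 1986 as a sum over partitions, in terms of a highest coefficient which replaces Izergin's determinant. This coefficient was later written as a sum of products of three determinants \cite{Whe,BPRS1}, and the sum formula was extended to $\mathcal U_q(\widehat{gl_n})$ \cite{HLPRS}. Determinants are known for norms \cite{Res,HLPRS}, for the overlap of $gl_3$ eigenvectors with a special relative twist \cite{BPRS2}, for $gl_3$ form factors \cite{BPRS3}, and in limits where all roots of one colour are infinite \cite{Whe}. For the general on-shell/off-shell product there are multiple integrals \cite{Whe2}. The linear systems that explain Slavnov's formula \cite{BS} have not led to a higher rank version of it. Meanwhile SoV has produced determinants for a different class of off-shell vectors, the separate states \cite{CGL,GLRV,MNV,GPR}; see \cite{BBLR} for a recent application. The existence of a formula for nested vectors has been doubted, but to our knowledge no obstruction has been proved.

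Here we prove such an obstruction. By a formula we mean any arithmetic computation of size polynomial in the length of the chain. This includes determinants and Pfaffians of polynomial size with explicit entries, and sums of polynomially many of them. Our main result, Theorem \ref{main}, is an identity expressing the permanent through on-shell/off-shell scalar products of the $gl_3$ chains considered in \cite{MN2}. It follows that a Slavnov formula in rank two exists if and only if Valiant's conjecture $\mathrm{VP}\ne\mathrm{VNP}$ is false. A formula that could be evaluated in polynomial time would give $\mathrm P=\mathrm{NP}$. The rank and the value of $q$ are fixed in these statements, so the difficulty comes from the length of the chain alone.

The mechanism is as follows. We arrange the first level roots in exact strings. A sum over partitions of these roots then becomes a sum over one cut point in each string, weighted by a Vandermonde determinant, as in rank one SoV. If nothing else depended on the cut points, this sum would be a determinant. In rank two the second level roots give arbitrary weights to the cuts, while an Izergin determinant couples them. The coupling can be tuned to bind the cut points in triples, in such a way that the sign of a permutation appears twice and cancels. We use the partial domain wall partition functions of \cite{Kos,FW}. The cancellation of two signs is familiar from the hardness of mixed discriminants \cite{Gur}.

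The plan is the following. Section 2 introduces the rank two Bethe vectors and computes their domain wall component. Section 3 states the results in rank two and proves the main theorem. Section 4 treats general $n$, the highest coefficient and twisted overlaps, and lists what our theorems do not cover. Appendix A proves the properties of the Izergin determinant that we use. Appendix B deals with a fixed twist.

\section{Bethe vectors for fundamental evaluation representations of $\mathcal U_q(\widehat{gl_3})$}

We treat together the trigonometric case, with $q$ not a root of unity, and the rational case. Set
\begin{equation}
x^+=\kappa x,\quad \kappa=q^2\quad\text{(trigonometric)},\qquad\quad x^+=x+1,\quad\kappa=q=1\quad\text{(rational)}.
\end{equation}
In both cases $x^+-y^+=\kappa(x-y)$. We write $x^{[l]}$ for the $l$-th iterate of this shift. In the trigonometric case our spectral parameters and inhomogeneities are the squares of those of \cite{MN2}. Let
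\begin{equation}
f(x,y)=\frac{x^+-y}{x-y},\qquad d(x,y)=x-y,\qquad \Delta(z_1,\dots,z_k)=\prod_{i<j}(z_j-z_i).
\end{equation}
When $f$, $d$ or a function of one variable has a finite set as an argument, the product over the elements of that set is understood.

\subsection{Fundamental properties of the scalar products}

The space of states is $(\mathbb C^3)^{\otimes\N}$, with inhomogeneities $\bar\xi=(\xi_1,\dots,\xi_\N)$ and twist $\mathrm{diag}(\mathsf k_1,\mathsf k_2,\mathsf k_3)$. For $J=\{j_1<\dots<j_r\}$ and ordered variables $x$, $w$, define
\begin{align}
U_J(x|w)&=\prod_{\alpha=1}^r\Big[\prod_{l<j_\alpha}(x_\alpha^+-w_l)\prod_{l>j_\alpha}(x_\alpha-w_l)\Big]\prod_{\alpha<\beta}f(x_\alpha,x_\beta),\\
\tilde U_J(x|w)&=\prod_{\alpha=1}^r\Big[(w_{j_\alpha}^+-w_{j_\alpha})\prod_{l<j_\alpha}(x_\alpha-w_l)\prod_{l>j_\alpha}(x_\alpha^+-w_l)\Big]\prod_{\alpha<\beta}f(x_\beta,x_\alpha).
\end{align}
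Basis vectors are labelled by $I\in\{1,2,3\}^\N$. Let $J_1$ be the set of the $a$ sites of colour $2$ or $3$. Let $J_2\subset\{1,\dots,a\}$ be the set of positions, inside $J_1$, of the $b$ sites of colour $3$. For $|\bar x|=a$ and $|\bar y|=b$, put
\begin{equation}\label{W}
W_I(\bar x,\bar y)=\Sym_{\bar x}\Sym_{\bar y}\,U_{J_1}(x|\xi)\,U_{J_2}(y|x),
\end{equation}
where $\Sym$ is the sum over all orderings. Define $\tilde W_I$ in the same way from $\tilde U$. These weight functions are the components of the nested Bethe vectors and of their duals \cite{TV,RTV}, up to a rescaling of the basis and overall factorized normalizations. The scalar product is
\begin{equation}
S(\bar u,\bar v|\bar x,\bar y)=\sum_I\tilde W_I(\bar u,\bar v)\,W_I(\bar x,\bar y).
\end{equation}
Let $P,Q,R$ be the monic polynomials with roots $\bar\xi,\bar u,\bar v$. For a monic polynomial $F$, let $\hat F$ be the monic polynomial whose roots are the shifts $w^+$ of the roots $w$ of $F$. We use the following known facts \cite{KR,Res,TV,RTV,HLPRS}.

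\begin{proposition}\label{known}
i) $W_I$ and $\tilde W_I$ are polynomials, of degree $O(\N)$ in each variable. $W_I$ is symmetric in the inhomogeneities of adjacent sites of the same colour.

ii) $S$ depends on the chain only through the vacuum eigenvalues, so it is symmetric in $\bar\xi$.

iii) Put $\epsilon_1=q^{b-\N}\mathsf k_1/\mathsf k_2$ and $\epsilon_2=q^{-a}\mathsf k_2/\mathsf k_3$. The Bethe equations read
\begin{align}
\epsilon_1P(u^+)\hat Q(u)R(u)+P(u)Q(u^+)\hat R(u)&=0,\qquad u\in\bar u,\label{B1}\\
\epsilon_2Q(v^+)\hat R(v)+Q(v)R(v^+)&=0,\qquad v\in\bar v.\label{B2}
\end{align}
Call a solution \emph{regular} if the $2(a+b)$ numbers $u,u^+,v,v^+$ are distinct and $P(u)\neq0$ for all $u\in\bar u$. The Bethe vector and the dual Bethe vector of a regular solution are eigenvectors of the transfer matrix, if they are non-zero.
\end{proposition}

In particular $S$ is a polynomial, of degree $O(\N)$, in the coefficients of $P$, $Q$ and $R$.

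\subsection{The domain wall component}

The \emph{domain wall} is the configuration $I_0=(3^b,2^{a-b},1^{\N-a})$. Let $\bar s,\bar t,\bar\xi'$ be the inhomogeneities of its three blocks. By \eqref{W},
\begin{equation}\label{DW}
W_{I_0}(\bar x,\bar y)=d(\bar x,\bar\xi')\,\W(\bar x,\bar y|\bar s,\bar t),
\end{equation}
where $\W$ is the same component for the chain with $\N=a$.

\begin{lemma}\label{tri}
For $\bar u=\bar s\cup\bar t$ and $\bar v=\bar s$ we have
$S(\bar u,\bar v|\bar x,\bar y)=d(\bar u^+,\bar\xi)\,d(\bar v^+,\bar u)\,W_{I_0}(\bar x,\bar y)$.
\end{lemma}

\begin{proof}
Let $x_\alpha=w_{\pi(\alpha)}$ for a permutation $\pi$ of $\{1,\dots,r\}$. Then $\tilde U_J(x|w)$ vanishes unless $\pi(\alpha)\ge j_\alpha$ for all $\alpha$. This forces $J=\{1,\dots,r\}$ and $\pi=\mathrm{id}$, and the value is then $d(\bar x^+,\bar w)$. Apply this at both levels.
\end{proof}

For two finite sets of any sizes define
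\begin{equation}\label{K}
K(\bar x|\bar y)=\prod_{y\in\bar y}\frac1{y^+-y}\ \sum_{T\subset\bar y}\big(-\kappa^{|\bar x|}\big)^{|T^c|}\kappa^{\binom{|T|}2}f(\bar x,T)\,f(T,T^c),\qquad T^c=\bar y\setminus T .
\end{equation}
For equal sizes this is Izergin's determinant. In general it is a partial domain wall partition function \cite{Kos,FW}. The next lemma is proved in Appendix A.

\begin{lemma}\label{LK}
i) $K(\bar x|\bar y)=0$ if $|\bar x|<|\bar y|$.

ii) If $|\bar x|=|\bar y|=r$, then $\Sym_{\bar x}U_{\{1,\dots,r\}}(x|y)=\kappa^{-\binom r2}d(\bar x,\bar y)K(\bar x|\bar y)$.

iii) If $|\bar x|=|\bar y|=r$, then $K(\bar x\cup z|\bar y\cup z^+)=\kappa^{2r}K(\bar x|\bar y)/(z-z^+)$.

iv) If $|\bar x|=H=|\bar y|+|\bar z|$ and all the $z\in\bar z$ tend to infinity, then
\[
K(\bar x|\bar y\cup\bar z)\prod_{z\in\bar z}z\ \longrightarrow\ K(\bar x|\bar y)\prod_{j=|\bar y|}^{H-1}\big(-\kappa^j-\dots-\kappa^{H-1}\big).
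\]
The last product is non-zero.
\end{lemma}

\begin{proposition}
Up to a power of $\kappa$ depending only on $a$ and $b$,
$\W=d(\bar y,\bar x)\,d(\bar x,\bar s)\,d(\bar x,\bar t)\,\Phi$, where
\begin{equation}\label{Phi}
\Phi=\sum_{\substack{\bar x=\bar x_\I\sqcup\bar x_\II\\|\bar x_\I|=b}}K(\bar y|\bar x_\I)\,K(\bar x_\I|\bar s)\,K(\bar x_\II|\bar t)\,f(\bar x_\II,\bar s)\,f(\bar x_\I,\bar x_\II).
\end{equation}
\end{proposition}

\begin{proof}
In \eqref{W}, let $\bar x_\I$ consist of the first $b$ variables $x$. By Lemma \ref{LK} ii), the sum over the orderings of $\bar y$ gives $d(\bar y,\bar x)K(\bar y|\bar x_\I)$, up to a power of $\kappa$. This is symmetric in $\bar x_\I$ and in $\bar x_\II$. The first level factor splits as
\[
U_{\{1,\dots,b\}}(x_\I|s)\;U_{\{1,\dots,a-b\}}(x_\II|t)\;d(\bar x_\I,\bar t)\,d(\bar x_\II^+,\bar s)\,f(\bar x_\I,\bar x_\II).
\]
Sum over the orderings of $\bar x_\I$ and $\bar x_\II$, and use Lemma \ref{LK} ii) twice more.
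\end{proof}

\section{Complexity of the scalar products: the $\mathcal U_q(\widehat{gl_3})$ case}

\subsection{Statement of the results}

A \emph{circuit} is a sequence of additions, subtractions, multiplications and divisions, starting from variables and complex constants. Its size is its length. Determinants have circuits of polynomial size. We use three results of complexity theory \cite{Val1,Val2,Str,Bur}.
\begin{itemize}
\item The permanent $\per M=\sum_\pi\prod_iM_{i\pi(i)}$ has circuits of polynomial size if and only if $\mathrm{VP}=\mathrm{VNP}$ over $\mathbb C$.
\item Computing $\per M$ for matrices with entries $0$ and $1$ is $\#\mathrm P$-hard.
\item Divisions can be removed, at polynomial cost, from a circuit that computes a polynomial of polynomially bounded degree.
\end{itemize}

\begin{theorem}\label{main}
Fix $q$. For every $m$ there is a list of $m^{O(1)}$ chains, each with $O(m^3)$ sites, a twist with simple spectrum and a regular solution $(\bar u_j,\bar v_j)$ of its Bethe equations, such that
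\begin{equation}\label{id}
\per M=\sum_jc_j(M)\,S\big(\bar u_j,\bar v_j\,\big|\,\bar x_j,\bar y_j(M)\big)
\end{equation}
for the generic $m\times m$ matrix $M$. The chains, the solutions and the sets $\bar x_j$ do not depend on $M$. The rational functions $c_j$ and $\bar y_j$ have circuits of size $m^{O(1)}$.

If $q\in\mathbb Q$, then the twists, the polynomials $P,Q,R$, the sets $\bar x_j$ and these circuits are defined over $\mathbb Q$ and are constructed in time $m^{O(1)}$. The circuits can be evaluated in time $m^{O(1)}$ at every matrix with entries $0$ and $1$.
\end{theorem}

\begin{corollary}\label{cor}
i) Let $q\in\mathbb Q$. It is $\#\mathrm P$-hard to compute $S(\bar u,\bar v|\bar x,\bar y)$ from a rational twist, rational polynomials $P,Q,R$ forming a regular solution, and rational off-shell parameters $\bar x,\bar y$.

ii) For any fixed $q$, the following statement is equivalent to $\mathrm{VP}=\mathrm{VNP}$: for every chain and every regular solution $(\bar u,\bar v)$, the polynomial $(\bar x,\bar y)\mapsto S(\bar u,\bar v|\bar x,\bar y)$ has a circuit of size $\N^{O(1)}$.
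\end{corollary}

In ii) the circuit may depend in an arbitrary way on the chain and on the eigenvector. Thus no choice of normalization, and no further knowledge of the eigenvector such as its dual $Q$-functions, can help.

\begin{proof}
Part i) follows from \eqref{id}. For ii), suppose that the circuits exist. Remove their divisions and substitute them in \eqref{id}. This gives circuits of polynomial size for the permanent. Conversely, $S$ multiplied by the four Vandermonde determinants of $\bar u,\bar v,\bar x,\bar y$ is a sum, over $I$ and four permutations, of explicit products of $O(\N^2)$ linear factors. It therefore belongs to $\mathrm{VNP}$, and it has circuits of polynomial size if $\mathrm{VP}=\mathrm{VNP}$.
\end{proof}

The twist varies in \eqref{id}. The next theorem holds for every fixed twist, including the periodic chain. It concerns a quantity attached to a single eigenvector.

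\begin{theorem}\label{fixed}
Fix $q\in\mathbb Q$ and non-zero $\mathsf k_1,\mathsf k_2,\mathsf k_3\in\mathbb Q$, not necessarily distinct. It is $\#\mathrm P$-hard to compute the domain wall component $W_{I_0}(\bar u,\bar v)$ of the Bethe vector of a regular solution. Here the input consists of $Q$, $R$ and the three monic polynomials with roots $\bar s$, $\bar t$, $\bar\xi'$, all with rational coefficients.
\end{theorem}

By Lemma \ref{tri}, this component is again an on-shell/off-shell scalar product, up to an explicit factor. For $b=0$ it is Izergin's determinant. Theorem \ref{fixed} is proved in Appendix B.

\medskip\noindent\textbf{Interpolation.} We shall say that a quantity is \emph{obtained from} a family of numbers if it is a linear combination of polynomially many of them, with explicit coefficients. Let $G(\varepsilon)$ be a rational function with a known denominator, whose numerator and denominator have polynomially bounded degree. By Lagrange's formula, the leading Laurent coefficient of $G$ at $0$ or $\infty$, of a given order, is obtained from values of $G$. The sample points can be taken among polynomially bounded integers, avoiding the zeros of any given non-zero polynomial of polynomially bounded degree.

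We use this principle a bounded number of times in succession. The number of terms therefore stays polynomial, and so does the length of all numbers when $q\in\mathbb Q$. Auxiliary points that must avoid polynomially many coincidences are chosen one at a time among the integers.

\subsection{The permanent as a multiple sum}

Let $\bar t$ be a finite set with $\bar t\cap\bar t^+=\emptyset$, and let $\psi_1,\dots,\psi_k$ be functions on $\bar t$. Define
\begin{equation}\label{Om}
\Omega=\sum_{z_1,\dots,z_k\in\bar t}\ \prod_{i=1}^k\psi_i(z_i)\prod_{i<j}\omega(z_i,z_j),\qquad\omega(z,z')=\frac{z'-z}{(z-z'^+)(z'-z^+)} .
\end{equation}

\begin{proposition}\label{P1}
The permanent of an $m\times m$ matrix $M$ is obtained from sums $\Omega$ with $k=3m$ and $|\bar t|=3m^2$. The sets $\bar t$ do not depend on $M$, and the $\psi_i$ are affine in $M$.
\end{proposition}

\begin{proof}
Choose $a_1,\dots,a_m$ such that the numbers $a_i^{[\alpha]}$, $0\le\alpha\le3$, are all distinct. Let $D=\binom{3m}2+1$. For each cell $(i,j)$ of the matrix define three points,
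\begin{equation}
p_{ij}^0=a_i+j\eta,\qquad p_{ij}^1=(p_{ij}^0)^++\eta^D,\qquad p_{ij}^2=(p_{ij}^1)^++\eta^D .
\end{equation}
Let $\bar t$ be the set of these points. For small $\eta\ne0$ they are distinct and $\bar t\cap\bar t^+=\emptyset$. Take three families of $m$ summation variables, in this order:
\begin{itemize}
\item the $i$-th variable of family $0$ runs over the $p^0_{ij}$, $1\le j\le m$, with weight $M_{ij}$;
\item for $\alpha=1,2$, the $j$-th variable of family $\alpha$ runs over the $p^\alpha_{ij}$, $1\le i\le m$, with weight $1$.
\end{itemize}

Let $\eta\to0$. The factor $\omega(p^\alpha_{ij},p^\beta_{i'j'})$ is bounded unless $i=i'$ and $|\alpha-\beta|=1$. In that case it is $O(\eta^{-1})$ if $j\ne j'$, and of exact order $\eta^{-D}$ if $j=j'$. Call a pair of the last kind a bond.

Each variable of family $1$ belongs to at most two bonds, and each bond contains such a variable. So a term has at most $2m$ bonds. Equality holds exactly when the three families occupy the same cells. Family $0$ has one cell in each row and family $1$ has one in each column, so these cells are the $(i,\pi(i))$ for a permutation $\pi$. Every other term is $O(\eta^{-(2m-1)D-\binom{3m}2})=o(\eta^{-2mD})$.

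Consider the term of $\pi$. The product of the $\omega$ is antisymmetric in the $3m$ variables. Reordering families $1$ and $2$ by rows instead of columns multiplies it by $\mathrm{sgn}(\pi)^2=1$. After this reordering, the leading coefficient of each factor $\omega$ depends only on the $a_i$, and it is non-zero. Hence
\begin{equation}
\lim_{\eta\to0}\eta^{2mD}\,\Omega=C\per M
\end{equation}
with an explicit constant $C\ne0$. Finally, $\Omega$ is rational in $\eta$, with the explicit denominator $d(\bar t,\bar t^+)$.
\end{proof}

\subsection{The multiple sum as a sum over partitions of strings}

For a finite set $X$ and a nowhere vanishing function $g$ on $X$, let
\begin{equation}\label{Th}
\Theta_H=\sum_{\substack{X=X_\I\sqcup X_\II\\|X_\II|=H}}g(X_\I)\,\kappa^{\binom{|X_\I|}2}f(X_\I,X_\II)\,K(X_\II|\bar t),\qquad\Theta=\sum_{H=0}^{|X|}\Theta_H .
\end{equation}
Let $\bar t$ be as in \eqref{Om}, with $r=|\bar t|\ge k$, and put $L=k+r+1$. Choose $e_0,\dots,e_k$ so that the points of
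\begin{equation}
\Lambda=\{e_i^{[l]}:\ 0\le i\le k,\ 0\le l\le L\}
\end{equation}
are distinct and lie outside $\bar t$. We take for $X$ the union of $k+1$ strings,
\begin{equation}\label{X}
X=\{e_i^{[l]}:\ 0\le i\le k,\ 0\le l<L\}.
\end{equation}

\begin{proposition}\label{P2}
For any $\psi_1,\dots,\psi_k$ there is an explicit nowhere vanishing $g$ on $X$ such that $\Omega$ is an explicit multiple of $\Theta$.
\end{proposition}

\begin{proof}
\emph{Reduction to cut points.} The factor $f(X_\I,X_\II)$ vanishes if $x\in X_\I$ and $x^+\in X_\II$ for some $x$. So only the partitions with
\[
X_\II=\{e_i^{[l]}:l<h_i\},\qquad 0\le h_i\le L,
\]
contribute. Put $z_i=e_i^{[h_i]}$, and order $X$ and $\Lambda$ lexicographically in $(i,l)$. Shifting every element of $X_\I$ turns $X$ into $\Lambda\setminus\{z_0,\dots,z_k\}$ and preserves the order. Therefore
\begin{equation}
\kappa^{\binom{|X_\I|}2}f(X_\I,X_\II)=\frac{\Delta(\Lambda\setminus\{z_0,\dots,z_k\})}{\Delta(X)}=\frac{\Delta(\Lambda)}{\Delta(X)}\,\frac{\Delta(z_0,\dots,z_k)}{\prod_iD(z_i)},
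\end{equation}
where $D(z)\neq0$ is the product of those factors of $\Delta(\Lambda)$ which contain $z$.

The product $f(X_\II,\tau)$ telescopes to $\prod_i(z_i-\tau)/(e_i-\tau)$. Moreover $\kappa^{|X_\II|}=\prod_i\chi_i(z_i)$, where $\chi_i(z)=z/e_i$ in the trigonometric case and $\chi_i=1$ in the rational case. By \eqref{K}, the product $\Delta(z_0,\dots,z_k)K(X_\II|\bar t)$ is thus a constant multiple of
\begin{equation}\label{F}
F=\Delta(z_0,\dots,z_k)\sum_{T\subset\bar t}(-1)^{|T^c|}\kappa^{\binom{|T|}2}f(T,T^c)\prod_{i=0}^k\Big[\chi_i(z_i)^{|T^c|}\prod_{\tau\in T}\frac{z_i-\tau}{e_i-\tau}\Big].
\end{equation}
This is a polynomial of degree at most $k+r$ in each $z_i$. Up to an explicit non-zero constant we have found
\begin{equation}
\Theta=(\phi_0\otimes\dots\otimes\phi_k)(F),\qquad\phi_i(p)=\sum_{h=0}^L\frac{G_i(h)}{D(e_i^{[h]})}\,p(e_i^{[h]}),\qquad G_i(h)=\prod_{l=h}^{L-1}g(e_i^{[l]}).
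\end{equation}

\emph{The functionals are arbitrary.} Every linear functional on the polynomials of degree at most $k+r=L-1$ is a combination of the evaluations at $e_i^{[0]},\dots,e_i^{[L]}$. The divided difference on these $L+1$ points annihilates such polynomials, and all its coefficients are non-zero. Adding a large multiple of it, we can make all the coefficients of the combination non-zero. The $G_i(h)$ are arbitrary non-zero numbers, subject only to $G_i(L)=1$. So, up to non-zero factors, a suitable $g$ realizes any prescribed $\phi_0,\dots,\phi_k$.

\emph{Choice of the functionals.} For $i\ge1$, let $\phi_i$ be a combination of evaluations at points of $\bar t$. Let $\phi_0$ be the coefficient of $z_0^r$ in the rational case, and the coefficient of $z_0^k$ in the trigonometric case. Fix $z_1,\dots,z_k\in\bar t$. If two of them coincide, then $F=0$. Otherwise let $Z=\{z_1,\dots,z_k\}$. Only the terms with $T^c\supset Z$ survive in \eqref{F}.

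In the rational case the term of $T$ has degree $k+|T|\le r$ in $z_0$. In the trigonometric case it vanishes to order $|T^c|\ge k$ at $z_0=0$. In both cases $\phi_0$ selects $T^c=Z$, and
\begin{equation}
\phi_0(F)=C\prod_{i=1}^kv_i(z_i)\cdot\Delta(z_1,\dots,z_k)\,f(\bar t\setminus Z,Z)\,d(Z,\bar t\setminus Z).
\end{equation}
Here $C\ne0$, and the $v_i$ are explicit nowhere vanishing functions on $\bar t$. Indeed, each remaining product over $\tau\in\bar t\setminus Z$ of a function of $\tau$ alone is the full product over $\bar t$ divided by its values at the $z_i$. Since $f(\tau,z)(z-\tau)=z-\tau^+$,
\begin{equation}
\Delta(z_1,\dots,z_k)\,f(\bar t\setminus Z,Z)\,d(Z,\bar t\setminus Z)=\prod_{i=1}^k\frac{d(z_i,\bar t^+)}{z_i-z_i^+}\ \prod_{i<j}\omega(z_i,z_j).
\end{equation}
All the one-variable factors are non-zero, because $\bar t\cap\bar t^+=\emptyset$. We can therefore choose the coefficients of $\phi_1,\dots,\phi_k$ so that the total weight of $z_i$ is $\psi_i(z_i)$.
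\end{proof}

When the $\psi_i$ are those of Proposition \ref{P1}, the values of $g$ are ratios of affine functions of $M$. We take the multiple of the divided difference so large that none of these affine functions vanishes when the entries of $M$ lie in $[0,1]$.

\subsection{The sum over partitions as a domain wall component}

\begin{proposition}\label{P3}
Let $X$ be as in \eqref{X}, and $A=|X|$. For any nowhere vanishing $g$, the sum $\Theta_H$ is obtained from values of $\W$ with $b=A$ and $a=A+H$. Among the arguments of $\W$, only $\bar y$ depends on $g$.
\end{proposition}

\begin{proof}
By Lemma \ref{LK} i) we may assume $H\ge r$. Put $p=A-H$. Take auxiliary sets $\bar x^0,\bar s^0,\bar t^0$ of sizes $H$, $p$, $H-r$, and a set $\bar y$ of size $A$. We evaluate $\Phi$ at
\begin{equation}
\bar x=X\cup\bar x^0,\qquad\bar s=(\bar x^0)^+\cup\bar s^0,\qquad\text{with }\bar t\cup\bar t^0\text{ in place of }\bar t .
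\end{equation}
The factor $f(\bar x_\II,\bar s)$ in \eqref{Phi} vanishes unless $\bar x^0\subset\bar x_\I$. Now use Lemma \ref{LK} iii) and the identity $f(x,z^+)f(z,x)=\kappa$. Up to an explicit non-zero factor, $\Phi$ becomes
\begin{equation}
\sum_{|X_\II|=H}K(\bar y|X_\I\cup\bar x^0)\,K(X_\I|\bar s^0)\,K(X_\II|\bar t\cup\bar t^0)\,f(X_\II,\bar s^0)\,f(X_\I,X_\II).
\end{equation}
Let the auxiliary points be $\rho$ times fixed non-zero numbers, no two of which have ratio $1$ or $\kappa$. Let $\rho\to\infty$. By Lemma \ref{LK} iv), the leading coefficient of the polynomial $\W$ in $\rho$ is an explicit non-zero constant times $d(\bar y,X)\,\Xi$, where
\begin{equation}
\Xi=\sum_{|X_\II|=H}K(\bar y|X_\I)\,K(X_\II|\bar t)\,f(X_\I,X_\II).
\end{equation}

Next take $\bar y=\{y_{il}\}$ with
\begin{equation}
y_{il}=e_i^{[l]}+\varepsilon^{\,l+1}\gamma_{il},\qquad\gamma_{il}\ne0,
\end{equation}
and put $\gamma_{i,-1}=1$. For $x=e_i^{[l]}$, the factor $f(y_{il},x)$ has a pole of order $l+1$ at $\varepsilon=0$. If $l\geq 1$, the factor $f(y_{i,l-1},x)$ has a zero of order $l$. All the other factors of $f(\bar y,x)$ have finite non-zero limits. Hence
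\begin{equation}
\frac{f(\bar y,x)}{x^+-x}=\frac1\varepsilon\Big(n_{il}\,\frac{\gamma_{i,l-1}}{\gamma_{il}}+O(\varepsilon)\Big),
\end{equation}
with explicit $n_{il}\ne0$ independent of the $\gamma$'s. Define the $\gamma_{il}$ recursively by $n_{il}\gamma_{i,l-1}/\gamma_{il}=g(e_i^{[l]})$. In the sum \eqref{K} for $K(\bar y|X_\I)$, the term $T=X_\I$ is then the only one of order $\varepsilon^{-p}$. It follows that
\begin{equation}
\lim_{\varepsilon\to0}\varepsilon^p\,\Xi=\Theta_H .
\end{equation}
The product $d(\bar y,X)\,\Xi$ is a polynomial in $\varepsilon$. The lowest coefficient of $d(\bar y,X)$ is an explicit non-zero multiple of $\prod\gamma_{il}$. So $\Theta_H$ is obtained by interpolation in $\rho$ and then in $\varepsilon$.
\end{proof}

\subsection{The domain wall component as an on-shell scalar product}

\begin{proposition}\label{P4}
The value $\W(\bar x,\bar y|\bar s,\bar t)$ is obtained from scalar products $S(\bar u,\bar v|\bar x,\bar y)$ on chains with $a$ sites. Their twists have simple spectrum and the $(\bar u,\bar v)$ are regular solutions. These data depend only on $\bar s,\bar t$. The twists and the polynomials $P,Q,R$ are rational if $q,\bar s,\bar t$ are.
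\end{proposition}

\begin{proof}
Since $\W$ is a polynomial, we can interpolate along a line. So we may assume that the numbers $w^{[l]}$, for $w\in\bar s\cup\bar t$ and $0\le l\le2$, are all distinct.

Take $\epsilon_1=\epsilon_2=\epsilon$ and $\bar v=\bar s$. Look for $Q=Q_tQ_1$, where $Q_t$ is monic with roots $\bar t$ and $Q_1$ is monic of degree $b$. Equation \eqref{B2} is a linear system for the $b$ unknown coefficients of $Q_1$. At $\epsilon=0$ it has the unique solution $Q_1=R$.

Next look for a monic $P$ of degree $a$ such that
\begin{equation}
\epsilon P(z^+)\hat Q(z)R(z)+P(z)Q(z^+)\hat R(z)\equiv0\pmod{Q(z)} .
\end{equation}
This is a linear system for the $a$ unknown coefficients of $P$. At $\epsilon=0$ the polynomial $Q(z^+)\hat R(z)$ is invertible modulo $Q$, so the unique solution is $P=Q$.

By Cramer's rule, $P$ and $Q$ are rational in $\epsilon$, of polynomially bounded degree, and regular at $\epsilon=0$. By Proposition \ref{known} the same is true of $S$. By Lemma \ref{tri}, the value of $S$ at $\epsilon=0$ is an explicit non-zero multiple of $\W(\bar x,\bar y|\bar s,\bar t)$.

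It remains to check regularity. At $\epsilon=0$ the only forbidden coincidences are $u=v$ and $u=\xi$. For small $\epsilon\ne0$, equation \eqref{B2} gives $Q(v)\ne0$, and then \eqref{B1} gives $P(u)\ne0$. So the solution is regular for small $\epsilon\ne0$, and the twist has simple spectrum. The exceptional values of $\epsilon$ are therefore zeros of a non-zero product of resultants and linear factors, of polynomially bounded degree. We interpolate in $\epsilon$ away from them.
\end{proof}

In the same way we can require the inhomogeneities to satisfy $\xi_i\ne\xi_j^{[l]}$ for $i\neq j$ and $0\le l\le2$, as in \cite{MN2}.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Propositions \ref{P1}, \ref{P2}, \ref{P3} and \ref{P4} in turn. We have $k=3m$ and $r=3m^2$. Hence $A=(k+1)L=O(m^3)$, and the chains have $A+H\le2A$ sites. There is one sum over $H$, and there are five nested interpolations: in $\eta$, $\varepsilon$, $\rho$, along a line, and in $\epsilon$. The matrix $M$ enters only through $g$, hence only through $\bar y$ and the coefficients. Every step consists of polynomially many arithmetic operations or of linear algebra of polynomial size. The only denominators depending on $M$ are products of the affine functions described after Proposition \ref{P2}.
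\end{proof}

\section{Complexity of the scalar products: the $\mathcal U_q(\widehat{gl_n})$ case and generalized models}

\subsection{Arbitrary rank}

\begin{corollary}
Theorems \ref{main} and \ref{fixed} and Corollary \ref{cor} i) hold for the fundamental chains of $\mathcal U_q(\widehat{gl_n})$ and $Y(gl_n)$, for every $n\ge3$. For no such $n$ do the on-shell/off-shell scalar products have circuits of polynomial size, unless $\mathrm{VP}=\mathrm{VNP}$.
\end{corollary}

\begin{proof}
A Bethe vector with no roots beyond the second level involves only the first three colours. Its components and its Bethe equations are those of Section 2.
\end{proof}

The same conclusion holds for the generalized model of \cite{Kor,Res}, in which the vacuum eigenvalues are arbitrary functions, since that model contains the fundamental chain.

\subsection{The highest coefficient and twisted overlaps}

In this subsection we consider the rational case, and we recall Reshetikhin's formula \cite{Res,Whe,BPRS1}. Let $r_1$ and $r_3$ be the two ratios of vacuum eigenvalues of the generalized $gl_3$ model. The scalar product of two arbitrary Bethe vectors, with parameters $(\bar u^C,\bar v^C)$ and $(\bar u^B,\bar v^B)$, has the form
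\begin{equation}\label{sum}
\sum r_1(\bar u^B_\I)\,r_1(\bar u^C_\II)\,r_3(\bar v^B_\I)\,r_3(\bar v^C_\II)\,w_{\rm part}.
\end{equation}
The sum runs over the partitions of the four sets with $|\bar u^B_\I|=|\bar u^C_\I|$ and $|\bar v^B_\I|=|\bar v^C_\I|$. The $w_{\rm part}$ are explicit rational functions, independent of $r_1$ and $r_3$. Up to a factorized normalization, the coefficient of $r_1(\bar u^C)r_3(\bar v^B)$ is the \emph{highest coefficient} $Z_{a,b}(\bar u^C;\bar u^B|\bar v^C;\bar v^B)$, where \cite{BPRS1}
\begin{equation}\label{Z}
Z_{a,b}(\bar t;\bar x|\bar s;\bar y)=(-1)^b\sum_{\substack{\bar s\cup\bar x=\bar w_\I\sqcup\bar w_\II\\|\bar w_\I|=b}}K(\bar s-1|\bar w_\I)\,K(\bar w_\II|\bar t)\,K(\bar y|\bar w_\I)\,f(\bar w_\I,\bar w_\II).
\end{equation}
The \emph{twisted overlap} is obtained from \eqref{sum} when both vectors are on-shell, for different twists. One replaces $r_1$ and $r_3$ by their values from the Bethe equations, with additional factors $\theta_1$ at each point of $\bar u^C$ and $\theta_3$ at each point of $\bar v^C$. It is a rational function of the roots and a polynomial in $\theta_1,\theta_3$. It is a determinant for $\theta_1=\theta_3$ \cite{BPRS2}. Its rank one analogue enters the master equation of \cite{KMST}.

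\begin{theorem}\label{gen}
The highest coefficient $Z_{a,b}$ and the twisted overlap are $\#\mathrm P$-hard to evaluate at rational points. They have no circuits of size polynomial in $a+b$, unless $\mathrm{VP}=\mathrm{VNP}$.
\end{theorem}

\begin{proof}
Consider $Z_{a,b}(\bar s'\cup\bar t;\bar x|\bar s;\bar y)$ with $s'_j\to s_j$ for $1\le j\le b$. In \eqref{Z}, only the terms with $\bar s\subset\bar w_\II$ have all $b$ poles. Use the residue \eqref{res} of Appendix A and the standard identity \cite{BPRS1}
\[
(-1)^bK(\bar s-1|\bar x_\I)\,f(\bar x_\I,\bar s)=K(\bar x_\I|\bar s).
\]
We get
\begin{equation}
\lim\ \prod_j(s_j-s'_j)\,Z_{a,b}(\bar s'\cup\bar t;\bar x|\bar s;\bar y)=f(\bar s,\bar t)\prod_{j\ne l}f(s_j,s_l)\cdot\Phi ,
\end{equation}
with $\Phi$ as in \eqref{Phi}. So $\W$ is obtained from values of $Z_{a,b}$. By Propositions \ref{P1}, \ref{P2} and \ref{P3}, so is the permanent.

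By \eqref{sum}, the coefficient of $\theta_1^a\theta_3^0$ in the twisted overlap is $Z_{a,b}$ times an explicit product of linear factors and their inverses. So $Z_{a,b}$ is obtained from twisted overlaps.

Both functions have explicit denominators of polynomial degree. We can thus clear these denominators, interpolate along generic lines and remove divisions from circuits, as in Section 3.
\end{proof}

\subsection{Scope of the results}

The absence of short formulas is conditional on $\mathrm{VP}\ne\mathrm{VNP}$. By Corollary \ref{cor} ii), this hypothesis cannot be removed without proving it. The identity \eqref{id} and the hardness statements are unconditional.

Our proofs use the freedom of the inhomogeneities and of the off-shell parameters. They do not exclude a formula that is special to the homogeneous chain. Nor do they apply to matrix elements of operators acting on a bounded number of sites, since these involve only off-shell vectors that differ from an eigenvector in a bounded number of roots. The complexity of such matrix elements at higher rank remains open in general.

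Finally, there is no conflict with the SoV determinants of \cite{CGL,GLRV,MNV,GPR}. An eigenvector can be written both as a nested Bethe vector and as a separate state \cite{GLS,MN2}, but the two expressions have different off-shell continuations. Theorem \ref{main} shows that the choice between them matters: the nested continuation cannot lead to a Slavnov formula unless $\mathrm{VP}=\mathrm{VNP}$.

\appendix

\section{Appendix A}

\begin{proof}[Proof of Lemma \ref{LK}]
Put $H=|\bar x|$ and $r=|\bar y|$.

i) Expand the following determinant by rows. It shows that the sum in \eqref{K} equals
\[
\Delta(\bar y)^{-1}\det\Big[f(\bar x,y_j)\,(y_j^+)^l-\kappa^Hy_j^l\Big]_{1\le j\le r,\ 0\le l<r}.
\]
The polynomial $\pi(z)=\prod_{x\in\bar x}(z-x^+)$ satisfies $f(\bar x,y)\pi(y^+)=\kappa^H\pi(y)$. If $H<r$, its coefficients give a non-zero vector in the kernel of this matrix.

ii) Let $H=r$. The left-hand side is the domain wall partition function. It is a polynomial of degree at most $r-1$ in each variable, symmetric in $\bar x$ and in $\bar y$ \cite{Kor,Ize}. Call $K'$ its quotient by $d(\bar x,\bar y)$.

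As functions of $x_r$, both $K$ and $K'$ have only simple poles, located at the points of $\bar y$. Both vanish at infinity; for $K$ this follows from i). Let $\bar x',\bar y'$ be the sets with $x_r,y_r$ removed. Then \eqref{K} gives
\begin{equation}\label{res}
\mathop{\rm Res}_{x_r=y_r}K(\bar x|\bar y)=\kappa^{r-1}f(\bar x',y_r)\,f(y_r,\bar y')\,K(\bar x'|\bar y').
\end{equation}
At $x_r=y_r$, only the orderings with $x_r$ in last position contribute to $\Sym U$. This gives the same recursion for $K'$, without the factor $\kappa^{r-1}$. We conclude by symmetry in $\bar y$ and induction on $r$.

iii) Since $f(z,z^+)=0$, only the subsets $T$ not containing $z^+$ contribute. For these, $f(z,T)f(T,z^+)=\kappa^{|T|}$. So the sum in \eqref{K} is $-\kappa^{2r+1}$ times the sum for $(\bar x|\bar y)$. The additional prefactor is $1/(\kappa(z^+-z))$.

iv) First add a single point $z$ to $\bar y$, with $r<H$, and compare the terms $T\cup z$ and $T$ as $z\to\infty$. In the trigonometric case their sum tends to $\kappa^r-\kappa^H$ times the term $T$ of the sum for $(\bar x|\bar y)$, and $z^+-z=(\kappa-1)z$. In the rational case their sum is $(r-H)/z+O(z^{-2})$ times that term. In both cases
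\[
zK(\bar x|\bar y\cup z)\longrightarrow-(\kappa^r+\dots+\kappa^{H-1})\,K(\bar x|\bar y).
\]
By ii), $K(\bar x|\bar y\cup\bar z)\prod z$ is regular at infinity jointly in all the $z\in\bar z$. So the joint limit equals the iterated one. The factors are non-zero because $\kappa=1$ or $\kappa$ is not a root of unity.
\end{proof}

\section{Appendix B}

\begin{proof}[Proof of Theorem \ref{fixed}]
By Propositions \ref{P1}, \ref{P2} and \ref{P3}, it suffices to obtain $\W(\bar x,\bar y|\bar s,\bar t)$, at a rational point with $a\ge b\ge1$, from on-shell components. We use a chain with $a'=a+2b$ roots of the first level, $b$ roots of the second level, and $\N=3a'$ sites. These sizes and the given twist determine $\epsilon_1$ and $\epsilon_2$.

Interpolating along a line, we may assume that the numbers $w^{[l]}$, for $w\in\bar x\cup\bar y\cup\bar s\cup\bar t$ and $0\le l\le2$, are all distinct. We may also assume that
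\begin{equation}\label{gc}
1+\kappa^b\epsilon_2f(y,\bar x)\ne0\qquad\text{for all }y\in\bar y .
\end{equation}

\emph{Second level equations.} Take $\bar v=\bar y$ and $Q=Q_0Q_1$, where $Q_0$ is monic with roots $\bar x$. Equation \eqref{B2} becomes
\[
Q_1(y^+)=\rho_y\,Q_1(y),\qquad\rho_y=-\frac{R(y^+)}{\epsilon_2f(y,\bar x)\hat R(y)}\neq0 .
\]
Let $E$ be the polynomial of degree less than $2b$ with $E(y)=1$ and $E(y^+)=\rho_y$ for all $y\in\bar y$. Then $Q_1=R\hat R+\lambda E$ is a solution for every $\lambda$. For small $\lambda$ its roots are
\[
y-\frac{\lambda}{R'(y)\hat R(y)}+O(\lambda^2),\qquad y^+-\frac{\lambda\rho_y}{\kappa^{b-1}R'(y)R(y^+)}+O(\lambda^2).
\]
By \eqref{gc}, the second root is not the shift of the first. So, for small $\lambda\ne0$, the numbers $u,u^+,v,v^+$ are distinct and lie outside $\bar s\cup\bar t$. These conditions say that some resultants do not vanish, so they hold for all but polynomially many $\lambda$. Fix such an integer $\lambda$, and call $\bar x'$ the roots of $Q_1$.

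\emph{First level equations.} Let $\bar t'_\mu$ be the roots of $Q_1+\mu$. Let $P_0$ be the monic polynomial with roots $\bar s\cup\bar t\cup\bar t'_\mu$. For all but polynomially many $\mu$, it is coprime to $Q\hat Q$. The polynomials $Q$ and $\hat Q$ are coprime too. By the Chinese remainder theorem there is a monic $P_1\in\mathbb Q[z]$ of degree $2a'$ such that, for all $u\in\bar u$,
\[
P_1(u)=1,\qquad P_1(u^+)=-\frac{P_0(u)\,Q(u^+)\,\hat R(u)}{\epsilon_1P_0(u^+)\,\hat Q(u)\,R(u)} .
\]
Then $(\bar u,\bar v)$ is a regular solution for $P=P_0P_1$.

\emph{The component.} Take $\bar s$, then $\bar t\cup\bar t'_\mu$, then the roots of $P_1$ as the three blocks. Since $P_1(u)=1$, equation \eqref{DW} shows that the on-shell component is
\[
\W(\bar x\cup\bar x',\bar y\,|\,\bar s,\bar t\cup\bar t'_\mu).
\]
This is a polynomial in $\mu$ of degree $O(\N)$, so we obtain its value at $\mu=0$, where $\bar t'_0=\bar x'$. Put these inhomogeneities on the last sites of the second block. Only the orderings in which $\bar x'$ occupies the matching last positions then contribute to \eqref{W}. The value is therefore
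\[
d(\bar x'^+,\bar s\cup\bar t)\,d(\bar x^+,\bar x')\,d(\bar y,\bar x')\prod_{\alpha\ne\beta}(x_\alpha'^+-x'_\beta)\cdot\W(\bar x,\bar y|\bar s,\bar t).
\]
The prefactor is a non-zero rational number, which is computed from resultants in polynomial time.
\end{proof}

\begin{thebibliography}{99}
\bibitem{MN1} J.~M. Maillet and G.~Niccoli, On quantum separation of variables, \emph{J. Math. Phys.} 59 (2018) 091417.
\bibitem{MN2} J.~M. Maillet and G.~Niccoli, Complete spectrum of quantum integrable lattice models associated to $\mathcal U_q(\widehat{gl_n})$ by separation of variables, \emph{J. Phys. A} 52 (2019) 315203.
\bibitem{Kor} V.~E. Korepin, Calculation of norms of Bethe wave functions, \emph{Comm. Math. Phys.} 86 (1982) 391.
\bibitem{Ize} A.~G. Izergin, Partition function of the six-vertex model in a finite volume, \emph{Sov. Phys. Dokl.} 32 (1987) 878.
\bibitem{Sla} N.~A. Slavnov, Calculation of scalar products of wave functions and form factors in the framework of the algebraic Bethe ansatz, \emph{Theor. Math. Phys.} 79 (1989) 502.
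\bibitem{KMT} N.~Kitanine, J.~M. Maillet and V.~Terras, Correlation functions of the XXZ Heisenberg spin-1/2 chain in a magnetic field, \emph{Nucl. Phys. B} 567 (2000) 554.
\bibitem{KMST} N.~Kitanine, J.~M. Maillet, N.~A. Slavnov and V.~Terras, Master equation for spin-spin correlation functions of the XXZ chain, \emph{Nucl. Phys. B} 712 (2005) 600.
\bibitem{KR} P.~P. Kulish and N.~Yu. Reshetikhin, Diagonalisation of $GL(N)$ invariant transfer matrices and quantum $N$-wave system (Lee model), \emph{J. Phys. A} 16 (1983) L591.
\bibitem{Res} N.~Yu. Reshetikhin, Calculation of the norm of Bethe vectors in models with $SU(3)$ symmetry, \emph{Zap. Nauchn. Sem. LOMI} 150 (1986) 196; \emph{J. Sov. Math.} 46 (1989) 1694.
\bibitem{Whe} M.~Wheeler, Scalar products in generalized models with $SU(3)$-symmetry, \emph{Comm. Math. Phys.} 327 (2014) 737.
\bibitem{BPRS1} S.~Belliard, S.~Pakuliak, E.~Ragoucy and N.~A. Slavnov, Highest coefficient of scalar products in $SU(3)$-invariant integrable models, \emph{J. Stat. Mech.} (2012) P09003.
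\bibitem{HLPRS} A.~Hutsalyuk, A.~Liashyk, S.~Pakuliak, E.~Ragoucy and N.~A. Slavnov, Scalar products and norm of Bethe vectors for integrable models based on $U_q(\widehat{\mathfrak{gl}}_n)$, \emph{SciPost Phys.} 4 (2018) 006.
\bibitem{BPRS2} S.~Belliard, S.~Pakuliak, E.~Ragoucy and N.~A. Slavnov, The algebraic Bethe ansatz for scalar products in $SU(3)$-invariant integrable models, \emph{J. Stat. Mech.} (2012) P10017.
\bibitem{BPRS3} S.~Belliard, S.~Pakuliak, E.~Ragoucy and N.~A. Slavnov, Form factors in $SU(3)$-invariant integrable models, \emph{J. Stat. Mech.} (2013) P04033.
\bibitem{Whe2} M.~Wheeler, Multiple integral formulae for the scalar product of on-shell and off-shell Bethe vectors in $SU(3)$-invariant models, \emph{Nucl. Phys. B} 875 (2013) 186.
\bibitem{BS} S.~Belliard and N.~A. Slavnov, Why scalar products in the algebraic Bethe ansatz have determinant representation, \emph{JHEP} 10 (2019) 103.
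\bibitem{CGL} A.~Cavagli\`a, N.~Gromov and F.~Levkovich-Maslyuk, Separation of variables and scalar products at any rank, \emph{JHEP} 09 (2019) 052.
\bibitem{GLRV} N.~Gromov, F.~Levkovich-Maslyuk and P.~Ryan, Determinant form of correlators in high rank integrable spin chains via separation of variables, \emph{JHEP} 05 (2021) 169.
\bibitem{MNV} J.~M. Maillet, G.~Niccoli and L.~Vignoli, On scalar products in higher rank quantum separation of variables, \emph{SciPost Phys.} 9 (2020) 086.
\bibitem{GPR} N.~Gromov, N.~Primi and P.~Ryan, Form-factors and complete basis of observables via separation of variables for higher rank spin chains, \emph{JHEP} 11 (2022) 039.
\bibitem{BBLR} T.~Bargheer, C.~Bercini, G.~Lefundes and P.~Ryan, Structure constants from Q-systems and separation of variables, arXiv:2603.26617.
\bibitem{Kos} I.~Kostov, Three-point function of semiclassical states at weak coupling, \emph{J. Phys. A} 45 (2012) 494018.
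\bibitem{FW} O.~Foda and M.~Wheeler, Partial domain wall partition functions, \emph{JHEP} 07 (2012) 186.
\bibitem{Gur} L.~Gurvits, On the complexity of mixed discriminants and related problems, \emph{Lecture Notes in Comput. Sci.} 3618 (2005) 447.
\bibitem{TV} V.~Tarasov and A.~Varchenko, Combinatorial formulae for nested Bethe vectors, \emph{SIGMA} 9 (2013) 048.
\bibitem{RTV} R.~Rim\'anyi, V.~Tarasov and A.~Varchenko, Trigonometric weight functions as $K$-theoretic stable envelope maps for the cotangent bundle of a flag variety, \emph{J. Geom. Phys.} 94 (2015) 81.
\bibitem{Val1} L.~G. Valiant, The complexity of computing the permanent, \emph{Theoret. Comput. Sci.} 8 (1979) 189.
\bibitem{Val2} L.~G. Valiant, Completeness classes in algebra, \emph{Proc. 11th ACM STOC} (1979) 249.
\bibitem{Str} V.~Strassen, Vermeidung von Divisionen, \emph{J. Reine Angew. Math.} 264 (1973) 184.
\bibitem{Bur} P.~B\"urgisser, \emph{Completeness and Reduction in Algebraic Complexity Theory}, Springer, 2000.
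\bibitem{GLS} N.~Gromov, F.~Levkovich-Maslyuk and G.~Sizov, New construction of eigenstates and separation of variables for $SU(N)$ quantum spin chains, \emph{JHEP} 09 (2017) 111.
\end{thebibliography}

\end{document}
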